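\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[top=1in, bottom=1in, left=1.2in, right=1.2in]{geometry}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aoneberk}{\mathbb{A}^1_{an}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Entire maps without repelling periodic points]{$p$-adic transcendental entire maps without repelling periodic points}
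\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct transcendental entire maps over $\C_p$ all of whose periodic points are attracting. Their Julia set in $\C_p$ can be empty, which answers two questions of B\'ezivin. It can also be non-empty, so repelling periodic points need not be dense in it. We find the exact rate of growth at which these phenomena appear.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Julia sets and the periodic points of transcendental entire maps over $\C_p$. Two basic theorems of complex dynamics are our reference. The Julia set of a complex transcendental entire map is never empty, by Fatou~\cite{Fatou}, and it is the closure of the set of repelling periodic points, by Baker~\cite{Baker}.

A transcendental entire map $f$ over $\C_p$ acts both on $\C_p$ and on the Berkovich affine line $\aoneberk$. Its \emph{Julia set} $\cJ(f)\subset\aoneberk$ is the set of points near which the iterates of $f$ fail to be normal in the sense of Favre, Kiwi and Trucco~\cite{FKT}. The points of $\C_p$ are called \emph{rigid}, and
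$$J(f):=\cJ(f)\cap\C_p$$
is the \emph{rigid Julia set}. It is also the locus where the iterates are not equicontinuous, which was studied by B\'ezivin~\cite{BezEntire}. A rigid point $z$ of period $n$ is \emph{attracting}, \emph{indifferent} or \emph{repelling} when $|(f^{\circ n})'(z)|$ is less than, equal to, or greater than $1$, respectively.

Both theorems hold in $\aoneberk$. The set $\cJ(f)$ is non-empty~\cite[Theorem~6.5]{FKT}, and Fan and Wang~\cite{FW} showed that repelling periodic points are dense in it, provided that non-rigid periodic points are counted. This leaves open what happens in $\C_p$ itself. In 2001, B\'ezivin~\cite[Problems~1 and~2]{BezEntire} asked whether there is a transcendental entire map with $J(f)=\emptyset$, and whether there is one with no repelling rigid periodic point. These problems appear again as Questions~6.8 and~6.9 in~\cite{FKT} and, to our knowledge, they have remained open. The polynomial $z^p$ has both properties. The difficulty for a transcendental map is that it has infinitely many zeros, each lying in a disk that is mapped over a vastly larger one.

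For rational maps, the density of repelling periodic points in the rigid Julia set is a conjecture of Hsia~\cite{Hsia}. B\'ezivin~\cite{BezRational} proved that it holds as soon as one repelling periodic point exists. Fan, Nie and Wang~\cite{FNW} recently established it for rational maps with coefficients algebraic over $\Q_p$; we refer to their paper for other known cases.

We answer both questions of B\'ezivin affirmatively, and we show that the analogue of Hsia's conjecture for entire maps is false, even over $\Q_p$. Write $M_f(r):=\sup\{|f(z)|:|z|\le r\}$.

\begin{introtheorem}\label{ithr:A}
Let $p$ be a prime and let $\psi$ be a positive function such that $\psi(r)\to\infty$ as $r\to\infty$. There exist transcendental entire maps $f_1$ and $f_2$, with coefficients in $\Z_p$, such that:
\begin{enumerate}
\item Every rigid periodic point of $f_1$ or $f_2$ is attracting.
\item $J(f_1)=\emptyset$ and $J(f_2)\neq\emptyset$.
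\item For $i=1,2$ and all sufficiently large $r$,
$$\log M_{f_i}(r)\le\psi(r)\,\frac{(\log r)^2}{\log\log r}.$$
\end{enumerate}
\end{introtheorem}

The factor $\psi$ cannot be replaced by a constant, however large. Below this rate of growth, the theorems of Fatou and Baker are true in $\C_p$:

\begin{introtheorem}\label{ithr:B}
Let $f$ be a transcendental entire map over $\C_p$ such that
$$\log M_f(r)=O\left(\frac{(\log r)^2}{\log\log r}\right)\quad\text{as } r\to\infty.$$
Then $J(f)$ is non-empty, and it is the closure of the set of repelling rigid periodic points of $f$.
\end{introtheorem}

The maps in Theorem~\ref{ithr:A} have the form
\begin{equation}\label{eq:f}
f(z)=z^p\prod_{j\ge1}\left(1-\frac{z}{c_j}\right)^{m_j},\qquad c_j=p^{-s_j},\quad m_j=p^{k_j}.
\end{equation}
They rely on the contraction caused by wild ramification, which Benedetto~\cite{BenWandering} used to produce wandering domains. Products with a factor $z^p$ and simple zeros were considered by Esparza-Amador and Kiwi, who read off this contraction in the unit disk from the logarithmic derivative~\cite[Lemma~4.1]{EK}. Here the multiplicities $m_j$ are chosen so that $|zf'(z)/f(z)|=1/p$ at \emph{every} point outside the basin of $z=0$. A small disk whose center avoids that basin can then spread over $\C_p$ only if one of its images contains a zero $c_j$. Whether arbitrarily small disks do so is decided by an explicit condition on the integers $s_j$ and $k_j$.

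\medskip
The paper is organized as follows.

Section~\ref{s:preliminaries} fixes notation and collects the facts that we need about disks and Julia sets.

In Section~\ref{s:maps} we study the maps~\eqref{eq:f} and compute the absolute values of their multipliers. We then state four lemmas and deduce from them Theorems~\ref{thr:criterion} and~\ref{thr:repelling}, which are quantitative forms of Theorems~\ref{ithr:A} and~\ref{ithr:B}.

The four lemmas are proved in Sections~\ref{s:contraction}, \ref{s:small}, \ref{s:two} and~\ref{s:closing}.

\section{Preliminaries}\label{s:preliminaries}

\subsection{Disks}
The facts in this subsection are standard consequences of Weierstrass preparation; see~\cite[Chapter~3]{BenBook}. We normalize $|p|=1/p$ and take all logarithms to base $p$. The choice of base does not affect Theorems~\ref{ithr:A} and~\ref{ithr:B}. We write $D(x,r)$ and $\Dbar(x,r)$ for the open and closed disks in $\C_p$ with center $x$ and radius $r\in p^{\Q}$.

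Let $F(z)=\sum a_i(z-x)^i$ be a non-constant entire map. On any disk, $F$ is the product of a polynomial whose roots lie in the disk and an analytic function of constant non-zero absolute value. Moreover,
$$F(\Dbar(x,r))=\Dbar\Big(F(x),\max_{i\ge1}|a_i|r^i\Big).$$
Hence, given a closed disk $V$ containing $F(x)$, there is a unique closed disk $W$ containing $x$ with $F(W)=V$. We call it the \emph{pull-back of $V$ by $F$ at $x$}. We will use three more consequences of this formula.

\begin{itemize}
\item[(D1)] If $W$ is a closed disk and $x\in W$, then $|F'(x)|\diam W\le\diam F(W)$.
\item[(D2)] For every closed disk $D$ there is $q\ge1$ such that, for all closed disks $W\subset D$,
$$\left(\frac{\diam W}{\diam D}\right)^q\le\frac{\diam F(W)}{\diam F(D)}.$$
\item[(D3)] If $W$ is a closed disk and $W\subsetneq F(W)$, then $F$ has a fixed point in $W$.
\end{itemize}
In (D2) one may take for $q$ the degree of $F$ on $D$. For (D3), note that $F(z)-z$ maps $W$ onto $\Dbar(0,\diam F(W))$.

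For a transcendental entire map $f$ we set
$$\Phi(s):=\log M_f(p^s).$$
This function is convex and piecewise affine. Its right derivative at $s$ is the number of zeros of $f$ with $|z|\le p^s$; zeros are always counted with multiplicity. Also, $\Phi(s)/s\to\infty$ as $s\to\infty$. In particular, $f$ takes every value at infinitely many points. Applying this to $f(z)-z$, we see that $f$ has infinitely many fixed points.

\subsection{The rigid Julia set}
Following~\cite{FKT}, a family of analytic functions on an open subset of $\aoneberk$ is \emph{normal} if, near each point, every sequence in the family has a subsequence converging pointwise to a continuous map into the Berkovich projective line. A family of analytic functions on a disk whose images all avoid one fixed disk is normal~\cite{FKT}, and it is equicontinuous for the chordal metric~\cite{Hsia}. These versions of Montel's theorem give the usual description of $J(f)$.

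\begin{proposition}\label{p:julia}
Let $f$ be a transcendental entire map and $z\in\C_p$. The following are equivalent:
\begin{enumerate}
\item $z\in J(f)$.
\item The iterates of $f$ are not equicontinuous on any neighborhood of $z$ in $\C_p$.
\item $\bigcup_{n\ge0}f^{\circ n}(D)=\C_p$ for every closed disk $D$ containing $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that the disks $f^{\circ n}(D)$ all omit a point $x$. Each of them is then contained in $\Dbar(x,1)$ or disjoint from it. Thus the iterates split into two families, each avoiding a fixed disk, and both (1) and (2) fail.

If (3) holds, then $z$ is a limit of iterated preimages of each of two distinct fixed points. This implies (2). It also shows that no pointwise limit of a subsequence of $(f^{\circ n})$ is continuous at $z$, which gives (1).
\end{proof}

\section{Maps with highly multiple zeros}\label{s:maps}

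In Section~\ref{s:admissible} we specify the parameters allowed in~\eqref{eq:f}, and in Section~\ref{s:periodic} we show that all the periodic points of the resulting maps are attracting. Section~\ref{s:outline} reduces the main theorems to four lemmas.

\subsection{Admissible sequences}\label{s:admissible}
Let $\bs=(s_j)_{j\ge1}$ and $\bk=(k_j)_{j\ge1}$ be sequences of positive integers, with $\bs$ strictly increasing. Since $|c_j|=p^{s_j}\to\infty$, the product~\eqref{eq:f} converges uniformly on bounded sets, regardless of the size of the exponents. It defines a transcendental entire map $f$ with coefficients in $\Z_p$, for which
$$\Phi(s)=ps+\sum_{j\ge1}m_j\max\{0,s-s_j\}.$$
On $D(0,1)$ we have $|f(z)|=|z|^p$, so this disk is invariant and lies in the basin of the fixed point $0$. In contrast, the images of the disk $E:=\Dbar(0,p)$ are
\begin{equation}\label{eq:E}
f^{\circ n}(E)=\Dbar\big(0,p^{\Phi^{\circ n}(1)}\big),
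\end{equation}
and they exhaust $\C_p$.

To each zero $c_j$ we attach a \emph{depth} $\delta_j$ and an \emph{arrival time} $N_j$:
$$\delta_j:=\frac{\Phi(s_j)}{m_j},\qquad N_j:=\min\{n\ge0:\Phi^{\circ n}(1)\ge s_j\}.$$
Thus $N_j$ is the first time at which an image of $E$ contains $c_j$, and $N_j\to\infty$. The meaning of $\delta_j$ is given by the identity
\begin{equation}\label{eq:circle}
|f(z)|=\left(p^{\delta_j}\,\frac{|z-c_j|}{|c_j|}\right)^{m_j}\qquad\text{for } |z|=|c_j|,
\end{equation}
which is immediate from~\eqref{eq:f}. A point on this circle is mapped into $D(0,1)$ exactly when its relative distance to $c_j$ is less than $p^{-\delta_j}$.

\begin{definition}\label{d:admissible}
The pair $(\bs,\bk)$, and the corresponding map $f$, are \emph{admissible} if
$$\delta_j\le k_j-2\quad\text{for all } j\ge1.$$
\end{definition}

Neither $\Phi(s_j)$ nor $N_j$ depends on $k_j$ or on later terms of the sequences. This allows us to prescribe the depths recursively while keeping the growth small.

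\begin{lemma}\label{l:sequences}
Let $\psi$ be as in Theorem~\ref{ithr:A} and let $\theta\in\{1/p,2\}$. There is an admissible pair $(\bs,\bk)$ such that
\begin{equation}\label{eq:theta}
\theta N_j\le\delta_j<p\,\theta N_j
\end{equation}
for all $j\ge2$, and $\Phi(s)\le\psi(p^s)\,s^2/\log s$ for all sufficiently large $s$.
\end{lemma}

\begin{proof}
Replacing $\psi(r)$ by $\inf_{r'\ge r}\psi(r')$, we may assume that $\psi$ is non-decreasing. Start with $s_1=1$ and $k_1=4p$, so that $\delta_1<1<k_1-2$.

Let $j\ge2$ and suppose that $s_i$ and $k_i$ have been chosen for $i<j$. Put
$$d:=p+m_1+\dots+m_{j-1}>p^{4p},\qquad \Phi_*(s):=ps+\sum_{i<j}m_i\max\{0,s-s_i\}.$$
Whatever the remaining choices are, $\Phi$ will agree with $\Phi_*$ for $s\le s_j$. We have $ps\le\Phi_*(s)\le ds$ for $s\ge0$. For $s\ge s_{j-1}$, the function $\Phi_*$ is given by an affine map of slope $d$ whose fixed point is smaller than $s_{j-1}$. Consequently,
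$$\frac{\log s_j}{\log d}\le N_j\le\frac{\log s_j}{\log d}+O(1),$$
where the implied constant depends only on the previous choices.

Given an integer $s_j>s_{j-1}$, let $k_j$ be the unique integer for which $\delta_j=\Phi_*(s_j)/p^{k_j}$ satisfies~\eqref{eq:theta}. Then
$$k_j>\log s_j-\log(2N_j),\qquad \delta_j<2pN_j\le\tfrac12\log s_j+O(1),$$
and
$$m_j\le\frac{ds_j}{\theta N_j}\le(p\,d\log d)\,\frac{s_j}{\log s_j}.$$
Hence we may fix $s_j\ge3$ so large that $\delta_j\le k_j-2$ and
$$d+m_j\le\psi(p^{s_j})\,\frac{s_j}{\log s_j}.$$
This completes the recursive step. For $s_j\le s\le s_{j+1}$ we obtain
$$\Phi(s)\le(d+m_j)\,s\le\psi(p^s)\,\frac{s^2}{\log s},$$
because $s/\log s$ is increasing for $s\ge3$.
\end{proof}

\subsection{Periodic points}\label{s:periodic}
Given an admissible map $f$, let
$$X:=\{z\in\C_p:|f(z)|\ge1\}.$$
Every orbit either enters $D(0,1)$ or stays in $X$ forever.

\begin{proposition}\label{p:derivative}
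Let $f$ be admissible. Then
\begin{equation}\label{eq:derivative}
|f'(z)|=\frac{|f(z)|}{p\,|z|}\quad\text{for all } z\in X.
\end{equation}
If $z\in\C_p\setminus\{0\}$ has period $n$, then $|(f^{\circ n})'(z)|=p^{-n}$. In particular, every rigid periodic point of $f$ is attracting.
\end{proposition}

\begin{proof}
Let $z\in X$. By~\eqref{eq:circle} and the ultrametric inequality,
\begin{equation}\label{eq:distance}
\left|\frac{z}{z-c_j}\right|\le
\begin{cases}
p^{\delta_j}&\text{if } |z|=|c_j|,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
Therefore each term of the series in
$$\frac{zf'(z)}{f(z)}=p+\sum_{j\ge1}\frac{m_j\,z}{z-c_j}$$
has absolute value at most $p^{\delta_j-k_j}\le p^{-2}$. This proves~\eqref{eq:derivative}. A cycle other than $\{0\}$ avoids $D(0,1)$, so it is contained in $X$. Multiplying~\eqref{eq:derivative} along the cycle gives $p^{-n}$. Finally, $f'(0)=0$.
\end{proof}

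\subsection{Outline of the proofs}\label{s:outline}

\subsubsection{Existence of rigid Julia points}
Measure a disk that does not contain $0$ by its \emph{relative size}, the ratio of its diameter to its distance from $0$. By~\eqref{eq:derivative}, the relative size of a very small disk that travels in $X$ is divided by $p$ at each step. In order to contain both $c_j$ and a point of $X$, the disk needs relative size at least $p^{-\delta_j}$, and it takes about $N_j$ steps to get there. So the existence of rigid Julia points should depend on whether $\delta_j$ can be much larger than $N_j$. Our first two lemmas confirm this.

Set $\delta(z):=\delta_j$ if $|z|=|c_j|$ for some $j$, and $\delta(z):=0$ otherwise. We write $z_n$ for $f^{\circ n}(z)$.

\begin{lemma}[Contraction]\label{l:contraction}
Let $f$ be admissible and $z\in\C_p$. If $\sup_{n\ge0}(\delta(z_n)-n)<\infty$, then $z\notin J(f)$.
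\end{lemma}

In particular, every rigid Julia point of an admissible map has unbounded orbit.

\begin{lemma}[Small disks]\label{l:small}
Let $f$ be admissible and suppose that $\delta_j\ge N_j+2$. Then there is a closed disk $W_j\subset E$ such that
$$\diam W_j\le p^{N_j-\delta_j+2}\quad\text{and}\quad f^{\circ(N_j+1)}(W_j)\supset E.$$
\end{lemma}

These lemmas are proved in Sections~\ref{s:contraction} and~\ref{s:small}. Together they give an exact criterion.

\begin{theorem}\label{thr:criterion}
Let $f$ be admissible. Then $J(f)=\emptyset$ if and only if
$$\sup_{j\ge1}\,(\delta_j-N_j)<\infty.$$
\end{theorem}

\begin{proof}[Proof, assuming Lemmas~\ref{l:contraction} and~\ref{l:small}]
Suppose that $\delta_j\le N_j+C$ for all $j$, where $C\ge0$. Given $z\in\C_p$, choose $\ell$ with $z\in f^{\circ\ell}(E)$. If $|z_n|=|c_j|$, then $N_j\le n+\ell$ by~\eqref{eq:E}. Hence $\delta(z_n)\le n+\ell+C$ for all $n$, and $z\notin J(f)$ by Lemma~\ref{l:contraction}.

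Now suppose that the supremum is infinite. Call a closed disk $D$ \emph{covering} if $f^{\circ n}(D)\supset E$ for some $n\ge0$. We claim that a covering disk $D$ contains covering disks of arbitrarily small diameter. Indeed, fix an iterate $F$ of $f$ with $F(D)\supset E$. By Lemma~\ref{l:small}, there are covering disks $W_j\subset E$ of arbitrarily small diameter. Each of them has a pull-back by $F$ contained in $D$. These pull-backs are covering, and their diameters are arbitrarily small by (D2).

Starting from $E$, we obtain a nested sequence of covering disks whose diameters tend to $0$. Since $\C_p$ is complete, they have a common point $z$. Every disk about $z$ contains a covering disk, so its images exhaust $\C_p$. By Proposition~\ref{p:julia}, $z\in J(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithr:A}]
Let $f_1$ and $f_2$ be the admissible maps given by Lemma~\ref{l:sequences} for $\theta=1/p$ and $\theta=2$, respectively. They satisfy (3), and (1) is Proposition~\ref{p:derivative}. For $f_1$ we have $\delta_j<N_j$ for all $j\ge2$. For $f_2$ we have $\delta_j-N_j\ge N_j\to\infty$. Thus (2) follows from Theorem~\ref{thr:criterion}.
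\end{proof}

\subsubsection{Existence of repelling periodic points}
Admissibility forces $M_f(|c_j|)<m_j^{m_j}$. We will show that every transcendental entire map without repelling rigid periodic points obeys a bound of the same shape.

As in Baker's proof~\cite{Baker}, the plan is to find disks that are mapped over one another with expansion. Non-Archimedean islands theorems are due to Benedetto~\cite{BenIslands}. We use a pointwise statement of a similar kind, in which the loss caused by wild ramification is only a power of the number of zeros.

\begin{lemma}[Two values]\label{l:two}
Let $f$ be a non-constant entire map, and let $D$ be an open disk of radius $r$ containing at least one and at most $n$ zeros of $f$. Let $S,\mu\in p^{\Q}$ satisfy
$$\mu>n^2\quad\text{and}\quad\sup_D|f|\ge S\mu^{2n}.$$
Then, for any distinct $w_1,w_2\in\Dbar(0,S)$, there is $x\in D$ such that $f(x)\in\{w_1,w_2\}$ and
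$$|f'(x)|\ge\frac{\mu}{n^2}\cdot\frac{|w_1-w_2|}{r}.$$
\end{lemma}

This lemma produces expanding backward orbits. Since $\C_p$ is not locally compact, such an orbit may have no accumulation point. Nevertheless, it always gives rise to repelling cycles:

\begin{lemma}[Closing]\label{l:closing}
Let $f$ be a transcendental entire map and $\lambda>1$. Suppose that there is a bounded sequence $(y_n)_{n\ge0}$ in $\C_p$ such that
$$f(y_n)=y_{n-1}\quad\text{and}\quad|f'(y_n)|\ge\lambda$$
for all $n\ge1$. Then $f$ has repelling rigid periodic points, and $J(f)$ is the closure of the set of these points.
\end{lemma}

The proofs are given in Sections~\ref{s:two} and~\ref{s:closing}. The two lemmas yield a criterion that involves a single radius.

\begin{theorem}\label{thr:repelling}
Let $f$ be a transcendental entire map with zeros $a_1,a_2$ such that $|a_1|<|a_2|=r$. Let $n$ be the number of zeros of $f$ in $\Dbar(0,r)$. If
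$$M_f(r)>r\,n^{4n},$$
then $J(f)$ is non-empty, and it is the closure of the set of repelling rigid periodic points of $f$.
\end{theorem}

\begin{proof}[Proof, assuming Lemmas~\ref{l:two} and~\ref{l:closing}]
Let $D_i:=D(a_i,r)$ for $i=1,2$. These disks lie in $\Dbar(0,r)$ at distance $r$ from each other, and the supremum of $|f|$ on each of them is $M_f(r)$. Lemma~\ref{l:two} applies to both, with $S=r$ and
$$\mu:=\big(M_f(r)/r\big)^{1/(2n)}>n^2.$$
Put $\lambda:=\mu/n^2>1$, and call a point $x$ \emph{good} if $|f'(x)|\ge\lambda$. For each $i$ and each pair $(w_1,w_2)\in D_1\times D_2$, at least one of $w_1,w_2$ has a good preimage in $D_i$. Hence there is $\sigma(i)\in\{1,2\}$ such that \emph{every} point of $D_{\sigma(i)}$ has a good preimage in $D_i$.

Choose $i$ with $\sigma(\sigma(i))=i$. Every point of $D_i$ has a good preimage in $D_{\sigma(i)}$, which in turn has a good preimage in $D_i$. Continuing in this way, we obtain a sequence to which Lemma~\ref{l:closing} applies.
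\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithr:B}]
By hypothesis, there is $C>0$ such that $0\le\Phi(s)\le Cs^2/\log s$ for all large $s$. Let $n(s)$ be the number of zeros of $f$ with $|z|\le p^s$. By convexity, for large $s$,
$$n(s)\le\frac{\Phi(2s)-\Phi(s)}{s}\le\frac{4Cs}{\log s}\le s.$$
Since $\Phi(s)/s\to\infty$, it follows that
$$s+4n(s)\log n(s)\le(1+16C)\,s<\Phi(s)$$
for all large $s$. Fix a zero $a_1$ of $f$. Theorem~\ref{thr:repelling} then applies to any zero $a_2$ of sufficiently large absolute value.
\end{proof}

\section{Contraction}\label{s:contraction}

To prove Lemma~\ref{l:contraction}, we need to know on how large a disk the infinitesimal estimate~\eqref{eq:derivative} remains valid.

\begin{lemma}\label{l:step}
Let $f$ be admissible and $z\in X$. If $|w/z-1|\le p^{-\delta(z)-1}$, then
$$\left|\frac{f(w)}{f(z)}-1\right|\le\frac1p\left|\frac wz-1\right|.$$
\end{lemma}

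\begin{proof}
For $|x|\le1/p$, the binomial formula gives $|(1+x)^p-1|\le\max\{|x|/p,|x|^p\}=|x|/p$. By induction,
\begin{equation}\label{eq:binomial}
|(1+x)^{p^k}-1|\le p^{-k}|x|\quad\text{for all } k\ge1.
\end{equation}
Put $u:=w/z-1$ and $u_j:=uz/(z-c_j)$. Then
$$\frac{f(w)}{f(z)}=(1+u)^p\prod_{j\ge1}(1+u_j)^{m_j}.$$
By~\eqref{eq:distance} we have both $|u_j|\le p^{\delta(z)}|u|\le1/p$ and $|u_j|\le p^{\delta_j}|u|$. Hence~\eqref{eq:binomial} and admissibility give
$$|(1+u_j)^{m_j}-1|\le p^{\delta_j-k_j}|u|\le|u|/p.$$
Likewise $|(1+u)^p-1|\le|u|/p$. Every factor is thus within $|u|/p<1$ of $1$, and so is the product.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:contraction}]
If the orbit of $z$ enters $D(0,1)$, then the images of a small disk about $z$ have bounded union, and $z\notin J(f)$ by Proposition~\ref{p:julia}.

Otherwise $z_n\in X$ for all $n$. Choose an integer $C\ge0$ with $\delta(z_n)\le n+C$ for all $n$, and let $D:=\Dbar(z,p^{-C-1}|z|)$. We claim that
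$$|w_n/z_n-1|\le p^{-n-C-1}$$
for all $w\in D$ and $n\ge0$. This is clear for $n=0$. Since the right side is at most $p^{-\delta(z_n)-1}$, Lemma~\ref{l:step} carries the inequality from $n$ to $n+1$. It follows that no image of $D$ contains $0$. Again by Proposition~\ref{p:julia}, $z\notin J(f)$.
\end{proof}

\section{Small disks}\label{s:small}

Here we use~\eqref{eq:derivative} as a lower bound on the derivative.

\begin{proof}[Proof of Lemma~\ref{l:small}]
Let $V_j:=\Dbar(c_j,p^{s_j-\delta_j+1})$. Since $\delta_j\ge2$, this disk lies in the circle $|z|=|c_j|$. By~\eqref{eq:circle},
$$f(V_j)=\Dbar(0,p^{m_j})\supset E.$$
By~\eqref{eq:E} and the definition of $N_j$, there is $x\in E$ with $f^{\circ N_j}(x)=c_j$. As $D(0,1)$ is invariant, the points $f^{\circ i}(x)$ with $0\le i<N_j$ all lie in $X$. The chain rule and~\eqref{eq:derivative} give
$$|(f^{\circ N_j})'(x)|=p^{-N_j}\frac{|c_j|}{|x|}\ge p^{s_j-N_j-1}.$$
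Let $W_j$ be the pull-back of $V_j$ by $f^{\circ N_j}$ at $x$. By (D1),
$$\diam W_j\le p^{N_j-\delta_j+2}\le1.$$
In particular $W_j\subset E$. Finally, $f^{\circ(N_j+1)}(W_j)=f(V_j)\supset E$.
\end{proof}

\section{Two values}\label{s:two}

The proof of Lemma~\ref{l:two} has two steps. First we find a wide annulus on which $|f|$ is a monomial. Then we compute a residue on that annulus in two ways.

\begin{lemma}\label{l:annulus}
Let $f$ be a non-constant entire map, and let $S,\mu\in p^{\Q}$ with $\mu>1$. Suppose that an open disk $D$ contains exactly $m\ge1$ zeros of $f$ and that $\sup_D|f|\ge S\mu^{2m}$. Then there are a disk $D(b,\rho)\subset D$, an integer $1\le q\le m$ and a constant $A>0$ such that
$$|f(z)|=A|z-b|^q>S\quad\text{whenever}\quad\rho/\mu<|z-b|<\rho.$$
\end{lemma}

\begin{proof}
We argue by induction on $m$. Let $r$ be the radius of $D$ and $R:=\sup_D|f|$. Let $b$ be a zero of $f$ in $D$, and let $r_0\in[0,r)$ be the largest distance from $b$ to a zero in $D$. Then
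$$|f(z)|=R\,(|z-b|/r)^m\quad\text{for } r_0<|z-b|<r.$$
If $r_0\le r/\mu$, as is the case when $m=1$, then the conclusion holds with $\rho=r$ and $q=m$.

Suppose that $r_0>r/\mu$. The zeros of $f$ in $D$ are distributed among at least two open disks of radius $r_0$. One of these disks, say $D'$, contains $m'$ zeros with $1\le m'\le m/2$. Since
$$\sup_{D'}|f|=R\,(r_0/r)^m\ge S\mu^m\ge S\mu^{2m'},$$
the inductive hypothesis applies to $D'$.
\end{proof}

The second step uses $(f')^2/((f-w_1)(f-w_2))$, a classical auxiliary function of value distribution theory.

\begin{proof}[Proof of Lemma~\ref{l:two}]
Let $b$, $\rho\le r$ and $q\le n$ be given by Lemma~\ref{l:annulus}. After translating the source, we may assume that $b=0$. On the annulus $\rho/\mu<|z|<\rho$ we have $|f(z)-w_i|=A|z|^q$ for $i=1,2$. Hence, on $D(0,\rho)$,
$$f(z)-w_i=h_i(z)\prod_{l=1}^q(z-x_{i,l}),$$
where $|x_{i,l}|\le\rho/\mu$ and $h_i$ has constant non-zero absolute value. The function $zh_i'/h_i$ is analytic on $D(0,\rho)$, vanishes at $0$ and is bounded by $1$. Therefore the Laurent expansion on the annulus
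$$L_i(z):=\frac{zf'(z)}{f(z)-w_i}=\sum_{l=1}^q\frac{z}{z-x_{i,l}}+\frac{zh_i'(z)}{h_i(z)}=\sum_{\nu\in\Z}a_{i,\nu}z^\nu$$
satisfies
$$a_{i,0}=q,\qquad|a_{i,-\nu}|\le(\rho/\mu)^\nu,\qquad|a_{i,\nu}|\le\rho^{-\nu}\qquad(\nu\ge1).$$
Let $\kappa$ be the constant term of $L_1L_2$. Since $|q|\ge1/q\ge1/n$, we get
$$|\kappa-q^2|\le\mu^{-1}<n^{-2}\le|q|^2,$$
and so $|\kappa|\ge n^{-2}$.

On the other hand, $\kappa$ is the coefficient of $z^{-1}$ in the expansion of
$$H(z):=\frac{L_1(z)L_2(z)}{z}=\frac{z\,f'(z)^2}{(f(z)-w_1)(f(z)-w_2)}.$$
This function is meromorphic on $D(0,\rho)$. It is regular at the multiple zeros of $f-w_1$ and $f-w_2$. At a simple zero $x$ of either, it has at most a simple pole, with residue $\pm xf'(x)/(w_1-w_2)$. Subtracting the principal parts from $H$ leaves an analytic function on $D(0,\rho)$, so $\kappa$ is the sum of these residues. By the ultrametric inequality, one of the points $x=x_{i,l}$ satisfies
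$$\frac{|x|\,|f'(x)|}{|w_1-w_2|}\ge\frac1{n^2}.$$
As $|x|\le\rho/\mu\le r/\mu$, this is the required point.
\end{proof}

\begin{remark}
The residue characteristic enters the proof of Theorem~\ref{ithr:B} only through the bound $|q|\ge1/n$. Over a complete algebraically closed non-Archimedean field of residue characteristic zero we have $|q|=1$, and the hypothesis of Theorem~\ref{thr:repelling} can be weakened to $M_f(r)>r$. Over such a field, the conclusion of Theorem~\ref{ithr:B} therefore holds for every transcendental entire map.
\end{remark}

\section{Closing Lemma}\label{s:closing}

Lemma~\ref{l:closing} is the combination of the two lemmas below. The first produces one repelling periodic point.

\begin{lemma}\label{l:one}
Under the hypotheses of Lemma~\ref{l:closing}, the map $f$ has a repelling rigid periodic point.
\end{lemma}

\begin{proof}
Let $V$ be a closed disk, of radius $r$, that contains all the points $y_n$. Since $f'$ is Lipschitz on $V$, there is $\varepsilon\in p^{\Q}$ with $\varepsilon\le r$ such that
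\begin{equation}\label{eq:expand}
|f'|\ge\lambda\quad\text{on } \Dbar(y_n,\varepsilon),\text{ for all } n\ge1.
\end{equation}

Suppose first that $|y_n-y_{n+\ell}|\le\varepsilon$ for some $n\ge0$ and $\ell\ge1$. For $0\le i\le\ell$, let $U_i$ be the pull-back of $\Dbar(y_n,\varepsilon)$ by $f^{\circ i}$ at $y_{n+i}$. By (D1), $\diam U_i\le\varepsilon\lambda^{-i}$. Thus $U_\ell\subsetneq U_0=f^{\circ\ell}(U_\ell)$, and $f^{\circ\ell}$ has a fixed point in $U_\ell$ by (D3). Its orbit runs through $U_\ell,\dots,U_1$, so it is repelling by~\eqref{eq:expand}.

Suppose now that the points $y_n$ are at mutual distances greater than $\varepsilon$. Let $V_n$ be the pull-back of $V$ by $f^{\circ n}$ at $y_n$. For $n\ge1$ we have $f(V_n)=V_{n-1}$ and $\diam V_n\le r\lambda^{-n}$, so that $V_n\subsetneq V$. Fix $k\ge1$ with $r\lambda^{-k}\le\varepsilon$, and put $G:=f^{\circ k}$. Let $P$ be the finite set of values taken by $G$ at its critical points in $V_k$. The set
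$$Z:=\{z\in V_k:|G(z)-v|>\varepsilon\text{ for all } v\in P\}$$
avoids a neighborhood of each zero of $G'$ in $V_k$. Factoring $G'$ on $V_k$, we find $\eta>0$ such that $|G'|\ge\eta$ on $Z$.

Each disk $\Dbar(v,\varepsilon)$ contains at most one of the points $y_n$. Hence we can choose $n>k$ such that $\eta\lambda^{n-k}>1$ and $|y_n-v|>\varepsilon$ for all $v\in P$. As $\diam V_n\le\varepsilon$, the latter inequalities hold at every point of $V_n$. Since $V_n\subsetneq V=G(V_k)$, the disk $V_n$ has a pull-back $W\subsetneq V_k$ by $G$, and $W\subset Z$. Now
$$f^{\circ n}(W)=f^{\circ(n-k)}(V_n)=V_k.$$
By (D3), $f^{\circ n}$ has a fixed point in $W$. By~\eqref{eq:expand}, its derivative there has absolute value at least $\eta\lambda^{n-k}>1$.
\end{proof}

The passage from one repelling cycle to density is Julia's homoclinic argument, which B\'ezivin~\cite{BezRational} adapted to the non-Archimedean setting. We include the proof for entire maps.

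\begin{lemma}\label{l:dense}
If a transcendental entire map $f$ has a repelling rigid periodic point, then $J(f)$ is the closure of the set of these points.
\end{lemma}

\begin{proof}
Let $x\in\C_p$ be a fixed point of an iterate $F$ of $f$, with $\Lambda:=|F'(x)|>1$. By (D1), the images under $F^{\circ n}$ of any closed disk about $x$ increase to $\C_p$. Hence $x\in J(f)$ by Proposition~\ref{p:julia}. As $J(f)$ is closed, it remains to find a repelling periodic point in a given closed disk $D$ that meets $J(f)$.

Some image of $D$ contains $x$, so every bounded set is contained in some image of $D$. Since $f^{-1}(x)$ is infinite, $D$ contains infinitely many iterated preimages of $x$. Let $U$ be a closed disk about $x$ on which $F$ multiplies distances by $\Lambda$, and let $G$ be an iterate of $F$ with $G(U)\supset D$. The map $G$ has finitely many critical points in $U$. Thus we can find $y\in D\setminus\{x\}$, $u\in U\setminus\{x\}$ and an iterate $H$ of $f$ such that
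$$H(y)=x,\qquad G(u)=y,\qquad G'(u)\ne0.$$
Let $e$ be the local degree of $H$ at $y$. Choose a closed disk $Y\subset D$ about $y$ so small that the following hold. The pull-back $U_0$ of $Y$ by $G$ at $u$ lies in $U\setminus\{x\}$, and $|G'|=|G'(u)|$ on $U_0$. Moreover, for some $A>0$ and all $w\in Y$,
$$|H(w)-x|=A|w-y|^e,\qquad|H'(w)|=|e|\,A|w-y|^{e-1}.$$

Define closed disks $U_n\subset U$ by $F(U_n)=U_{n-1}$. All points of $U_n$ are at distance $\Lambda^{-n}|u-x|$ from $x$. For large $n$ we have $U_n\subsetneq H(Y)$, so $U_n$ has a pull-back $W\subsetneq Y$ by $H$. The iterate $G\circ F^{\circ n}\circ H$ of $f$ maps $W$ onto $Y$, and by (D3) it has a fixed point $w\in W$. The absolute value of its derivative at $w$ is
$$|G'(u)|\cdot\Lambda^n\cdot|e|\,\frac{|H(w)-x|}{|w-y|}=\frac{|G'(u)|\,|e|\,|u-x|}{|w-y|}.$$
Since $A|w-y|^e=\Lambda^{-n}|u-x|$ tends to $0$, this exceeds $1$ when $n$ is large.
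\end{proof}

\end{document}
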